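# Section Problems for Sofic Shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** A section of a block map between shift spaces is a right inverse that is itself a block map, so it computes preimages through a sliding window. Salo and Törmä proved that the existence of a section is decidable for sofic shifts, by bounding the window with a tower of exponentials. We determine the complexity of this problem: it is 2NEXPTIME-complete, and NEXPTIME-complete when the domain is a shift of finite type. We also show that the least radius of a section is, in the worst case, doubly and singly exponential, respectively. As a consequence, von Neumann regularity of one-dimensional cellular automata is NEXPTIME-complete. Finally, we show that it is NEXPTIME-complete to decide whether a locally checkable problem with inputs on oriented paths or cycles can be solved in $O(1)$ distributed rounds, and likewise in $O(\log^* n)$ rounds. This improves the known PSPACE lower bound.

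## 1 Introduction

Sofic shifts are the sets of bi-infinite words accepted by finite automata. Together with block maps, which compute each output letter from a bounded window of the input, they are the basic objects of symbolic dynamics and constrained coding [8]. In this paper we study when a block map $f\colon X\to Y$ has a *section*, that is, a block map $g\colon Y\to X$ with $f\circ g=\mathrm{id}_Y$. Maps with a section are also called *split epic*.

Surjectivity does not suffice for this. A section must give every periodic point a preimage of the same period, and these choices must fit together wherever one periodic pattern turns into another. Salo and Törmä [13] showed that the existence of a section is nevertheless decidable. Their proof bounds the radius of a smallest section by a tower of exponentials (see the discussion in [11]). To our knowledge, both the complexity of the problem and the true size of this radius have remained open.

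We settle both questions. The results, including two applications, are listed in Table 1.

| Problem | Previously | Complexity | Worst-case radius |
|---|---|---|---|
| Section, sofic domain | decidable [13] | 2NEXPTIME-complete | $2^{2^{n^{\Theta(1)}}}$ |
| Section, domain of finite type | decidable [13] | NEXPTIME-complete | $2^{n^{\Theta(1)}}$ |
| Von Neumann regularity of cellular automata | decidable [12] | NEXPTIME-complete | $2^{n^{\Theta(1)}}$ |
| $O(1)$ or $O(\log^*)$ rounds on oriented paths and cycles | decidable, PSPACE-hard [1] | NEXPTIME-complete | |

*Table 1. Overview of the results, where $n$ is the size of the instance.*

For the upper bounds, we replace the infinitely many periodic points by their images in a finite semigroup. A section then amounts to finitely many compatible choices. To recover a section from these choices, we cut every sequence into short pieces by a rule whose radius is polynomial in the size of the semigroup.

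For the lower bounds, we let each periodic point spell the name of a cell in a large square, so that a section has to tile the square. A sofic domain costs a second exponential because its automaton can remember a challenge issued arbitrarily far away. A block map cannot see the challenge and must be correct for all challenges at once.

**Organization.** After a discussion of related work, Section 2 fixes the definitions. Section 3 proves the upper bounds and Section 4 the lower bounds. Section 5 gives the applications, and Section 6 concludes.

**Related work on sections and cellular automata.** For domains of finite type, [13] characterizes split epicness by a *strong periodic point condition*, which ranges over all periodic points. The selectors of Section 3.2 are a finite form of that condition. As observed in [13], the condition is not sufficient for sofic domains. Treating periodic and aperiodic stretches separately is the marker method of Krieger [7], which is also used in [13]. The marker lemma stated there has a radius bound that is doubly exponential in the distance between markers.

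Von Neumann regular cellular automata were studied by Castillo-Ramirez and Gadouleau [2]. Salo [11, 12] identified regularity with split epicness onto the image, deduced decidability, and completed the classification of the elementary cellular automata.

**Related work on distributed algorithms.** Locally checkable problems were introduced by Naor and Stockmeyer [10]. On paths and cycles without inputs, they can be classified in polynomial time [4]. With inputs, Balliu et al. [1] proved that classification is decidable and PSPACE-hard. For trees, Chang [3] raised the lower bound to EXPTIME. We borrow two ideas from [1]: breaking symmetry by means of the aperiodic parts of the input, and letting the output certify that the input is malformed.

## 2 Preliminaries

For $y\in A^{\mathbb Z}$ we write $y[i,j)$ for $y_i\cdots y_{j-1}$. The left- and right-infinite repetitions of a word $u$ are ${}^\infty u$ and $u^\infty$. A *Lyndon word* is a primitive word that is lexicographically least among its rotations. Every periodic sequence is a repetition of a unique Lyndon word $\lambda$, and the occurrences of $\lambda$ in it lie at distances divisible by $|\lambda|$. By the theorem of Fine and Wilf [6], two sequences with periods $p$ and $q$ that agree on $p+q$ consecutive positions are equal.

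In a finite semigroup $S$, the idempotent power of $s$ is denoted $s^\omega$. It equals $s^j$ for some $j\le|S|$, and $s^k=s^\omega s^k$ holds for all $k\ge|S|$.

A *block map* of *radius* $r$ computes the $i$-th output letter from $y[i-r,i+r+1)$ by a rule that does not depend on $i$. It is given by the full table of this rule, and we regard it as defined on all sequences.

An *automaton* $\mathcal A$ over $A$ consists of a finite set $Q$ of states and transitions $\Delta\subseteq Q\times A\times Q$. A *run* on $y$ is a sequence $(q_i)_{i\in\mathbb Z}$ with $(q_i,y_i,q_{i+1})\in\Delta$ for all $i$. The sequences that have a run form the *sofic shift* $X(\mathcal A)$. The *transition profile* $[w]\subseteq Q\times Q$ of a word $w$ contains the pairs of states joined by a path labeled $w$. By compactness, $y\in X(\mathcal A)$ if and only if all factors of $y$ have nonempty profiles. A *shift of finite type* is given by the list of its allowed words of some length $k$.

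The *section problem* asks whether a given block map $f\colon X\to Y$ between sofic shifts has a section. In its *finite type variant*, $X$ is given as a shift of finite type. The equality $f(X)=Y$ is necessary and can be tested in PSPACE as an equivalence of trimmed automata, so we assume it.

We work with two reformulations.

- Let $\mathcal A$ be an automaton over $A\times B$, and let $Y$ be the projection of $X(\mathcal A)$ to $A^{\mathbb Z}$. A *uniformizer* is a block map $g$ with $(y,g(y))\in X(\mathcal A)$ for all $y\in Y$.
- Let $\mathcal A$ be an automaton over $A$, and let $Y=X(\mathcal A)$. A *local run* is a block map that sends every $y\in Y$ to a run on $y$.

In both cases we call $\mathcal A$ *total* if $Y=A^{\mathbb Z}$.

The sections of $f$ are the uniformizers of an automaton for $\{(f(x),x)\mid x\in X\}$, which can be built in polynomial time. Conversely, uniformizers correspond to sections of the projection.

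In the finite type variant, let $r$ be the radius of $f$ and $K=\max(k,2r+1,2)$. The *de Bruijn automaton* has one transition for each word of length $K$ whose factors of length $k$ are allowed. This transition leads from the prefix to the suffix of length $K-1$, and is labeled by the value of the rule of $f$ on the first $2r+1$ letters. The automaton has polynomial size, and its local runs correspond to the sections of $f$, with radii differing by at most $K$. Conversely, the local runs of any automaton correspond to sections of the labeling map on its sequences of transitions, which form a shift of finite type.

We use two known results.

**Symmetry breaking** (Linial [9]). In a graph of maximum degree $d$ with a proper coloring by $c$ colors, a maximal independent set can be chosen so that the membership of a vertex depends only on its colored neighborhood of radius $O(d^2+\log^*c)$. One reduces to $O(d^2)$ colors and then processes the color classes greedily. The procedure also applies to infinite graphs.

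**Tiling** (see [5]). The input consists of a set $C$ of tiles, relations $H,V\subseteq C^2$ of allowed horizontal and vertical neighbors, a tile $c_0$, and a number $n$ in unary. Deciding whether the square of side $2^n$ can be tiled with $c_0$ at the origin is NEXPTIME-complete. For side $2^{2^n}$, the same encoding of machine computations gives 2NEXPTIME-completeness.

## 3 Deciding the Existence of Sections

In this section we prove the upper bounds. We first show how to cut sequences locally, and then treat the two kinds of domain.

**Theorem 1.** *The section problem is in 2NEXPTIME. If an instance of size $n$ has a section, then it has one of radius $2^{2^{n^{O(1)}}}$. For the finite type variant, the bounds are NEXPTIME and $2^{n^{O(1)}}$.*

### 3.1 Cutting sequences locally

**Lemma 2.** *Let $h\colon A^+\to S$ be a morphism onto a semigroup with $\sigma$ elements. There is a block map of radius polynomial in $\sigma$ that selects positions in every $y\in A^{\mathbb Z}$, called cuts, and labels them by elements of $S$, with the following properties. Every position is within distance $O(\sigma^3)$ of a cut. If $i<j$ are consecutive cuts with labels $s,t$ and $m=h(y[i,j))$, then at least one of the following holds:*

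*(a) $s=t=m$, and $s^\omega$ is the image of a factor of $y$;*

*(b) $m=s^\omega m\,t^\omega$.*

*Proof.* We identify letters with the same image, so $|A|\le\sigma$. Put $L=\sigma^2+2$ and $D=\sigma L$. A *guard* of a cut $i$ with label $s$ is an interval $[i',i'')$ with $i'<i<i''$ such that
$$h(y[i',i))\,s^\omega=h(y[i',i))\qquad\text{and}\qquad s^\omega\, h(y[i,i''))=h(y[i,i'')).$$
Consecutive cuts with disjoint guards satisfy (b). We define two kinds of cuts.

*Periodic cuts.* Let $\lambda$ be a Lyndon word with $|\lambda|\le L$. Position $i$ is a periodic cut with root $\lambda$ if $y$ agrees on $[i-3D,i+3D)$ with the repetition of $\lambda$ in which a copy starts at $i$. Its label is $h(\lambda)$. The interval $[i-\sigma|\lambda|,i+\sigma|\lambda|)$ is a guard, and it is contained in $[i-D,i+D)$.

Suppose $i\le j$ are periodic cuts with $j-i<2D$. The two repetitions agree on at least $2L$ consecutive positions, so they are equal. Hence the roots are the same word $\lambda$, and $|\lambda|$ divides $j-i$. In particular, labels are well defined. Moreover, if $i<j$ then $i+|\lambda|$ is also a periodic cut.

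*Marker cuts.* Call a position *free* if no periodic cut lies within distance $2D$ of it. Join two free positions if their distance is at most $L$, and color each free position $i$ by $y[i-4D,i+4D)$.

This coloring is proper. If $i<j\le i+L$ had the same color, then $y[i-4D,j+4D)$ would have period $j-i\le L$. Some position in $[i,i+L)$ would then be a periodic cut, so $i$ would not be free.

The graph has degree at most $2L$, and there are at most $\sigma^{8D}$ colors. By symmetry breaking, a block map of polynomial radius selects a maximal independent set, whose elements we call *markers*.

Let $i$ be a marker. The word $y[i,i+L)$ has $\sigma^2+1$ factorizations into two nonempty words, and two of them give the same pair of images. So it can be written as $uvz$ with nonempty $u,v,z$ such that $h(uv)=h(u)$ and $h(vz)=h(z)$. Take the first such factorization and place a cut with label $h(v)$ at $i+|u|$. The interval $[i,i+L)$ is a guard of this cut.

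*Verification.* The guard of a marker cut is disjoint from the guards of all other cuts. Two periodic cuts at distance at least $2D$ also have disjoint guards. In the remaining case, two consecutive cuts enclose one copy of their common root $\lambda$. Then (a) holds, since $\lambda^\sigma$ is a factor of $y$. Finally, every position is within distance $2D$ of a periodic cut or within distance $L$ of a marker. ∎

### 3.2 Domains of finite type

Fix an automaton $\mathcal A$ with states $Q$. Let $S$ be the semigroup of profiles of nonempty words, and choose a word $u_s$ with profile $s$ for each $s\in S$. Put $S_0=\{s\in S\mid s^\omega\neq\emptyset\}$. A *selector* on $R\subseteq S_0$ is a map $\kappa\colon R\to Q$ such that for all $s,t\in R$:

- **(S1)** $(\kappa(s),\kappa(s))\in s$;
- **(S2)** $(\kappa(s),\kappa(t))\in m$ for every $m\in S$ with $m=s^\omega m\,t^\omega\ne\emptyset$.

**Lemma 3.** *$\mathcal A$ has a local run if and only if it has a selector on $S_0$. In that case it has a local run of radius polynomial in $|S|$.*

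*Proof.* Suppose there is a local run. For $s\in S_0$, the repetition of $u_s$ lies in $X(\mathcal A)$. The local run assigns the same state to the start of every copy of $u_s$. Call this state $\kappa(s)$. Then (S1) holds.

For (S2), take $k$ larger than the radius, with $s^k=s^\omega$ and $t^k=t^\omega$. The word $u_s^ku_mu_t^k$ has profile $m\neq\emptyset$. Since $k$ can be arbitrarily large, ${}^\infty u_s\,u_m\,u_t^\infty$ lies in $X(\mathcal A)$. On this sequence, the local run is in $\kappa(s)$ before the factor $u_s^ku_mu_t^k$ and in $\kappa(t)$ after it.

Conversely, let $\kappa$ be a selector on $S_0$, and cut $y\in X(\mathcal A)$ by Lemma 2. All factors of $y$ have nonempty profiles, so both (a) and (b) imply that the labels lie in $S_0$. Assign the state $\kappa(s)$ to each cut with label $s$. By (S1) in case (a) and by (S2) in case (b), the states at consecutive cuts are joined by a path labeled by the factor between them. Choose the lexicographically least such path. The result is a run, and it is computed with polynomial radius. ∎

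Since $|S|\le 2^{|Q|^2}$, we can compute $S$, guess $\kappa$, and check (S1) and (S2) in exponential time. This proves Theorem 1 for the finite type variant.

### 3.3 Sofic domains

For a sofic domain, the run on the output need not be locally computable, so we cannot assign states to the cuts. Instead, we prescribe the profile of the output between consecutive cuts.

Fix an automaton $\mathcal A$ over $A\times B$ with states $Q$, and let $Y$ be the projection of $X(\mathcal A)$. The *type* of $u\in A^+$ is
$$h(u)=\{[(u,v)]\mid v\in B^{|u|}\}.$$
With elementwise multiplication, the types form a semigroup $S$ of size at most $2^{2^{|Q|^2}}$, and $h$ is a morphism. A type is *live* if it contains a nonempty profile. Every factor of a live product is live. By compactness, $y\in Y$ if and only if all factors of $y$ have live types.

Define a directed multigraph $G$ whose vertices are the $s\in S$ with $s^\omega$ live. Each edge has a type, and there are two kinds of edges:

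- at every vertex $s$, a *period edge* $s\to s$ of type $s$;
- for all vertices $s,t$ and every live $m\in S$ with $m=s^\omega m\,t^\omega$, a *bridge* $s\to t$ of type $m$.

A *table* $\tau$ assigns to each edge a profile that belongs to its type. It is *sound* if $\tau(e_1)\cdots\tau(e_j)\ne\emptyset$ for every path $e_1\cdots e_j$ whose product of types is live.

**Lemma 4.** *$\mathcal A$ has a uniformizer if and only if there is a sound table. In that case it has a uniformizer of radius polynomial in $|S|$.*

*Proof.* Let $g$ be a uniformizer. Choose a word $u_s$ of type $s$ for each $s\in S$. Choose $k$ larger than the radius of $g$ such that $s^k=s^\omega$ for all $s$.

Give the period edge $e$ at $s$ the word $w_e=u_s$. Give the bridge $e\colon s\to t$ of type $m$ the word $w_e=u_s^ku_mu_t^k$. In both cases $w_e$ has the type of $e$. For an edge $e\colon s\to t$, let $v_e$ be the output of $g$ on the displayed occurrence of $w_e$ in ${}^\infty u_s\,w_e\,u_t^\infty$, and set $\tau(e)=[(w_e,v_e)]$.

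To prove soundness, consider a path $e_1\cdots e_j$ from $s$ to $t$ whose product of types $p$ is live. Put
$$y={}^\infty u_s\;w_{e_1}\cdots w_{e_j}\;u_t^\infty .$$
If the path has only period edges, then $y$ is the repetition of $u_s$, which lies in $Y$. Otherwise the path begins with some period edges at $s$, followed by a bridge whose type absorbs $s^\omega$ on the left. Thus $s^\omega p=p$, and symmetrically $p\,t^\omega=p$. So $s^\omega p\,t^\omega$ is live, and again $y\in Y$.

Whenever the path visits a vertex $s'$, the corresponding position of $y$ is preceded by $u_{s'}^k$. This holds at the start of the path and after every bridge, and it is preserved by period edges. Symmetrically, that position is followed by $u_{s'}^k$. By the choice of $k$, the output of $g$ on the occurrence of $w_{e_i}$ in $y$ is therefore $v_{e_i}$. Hence $\tau(e_1)\cdots\tau(e_j)$ is the profile of a factor of $(y,g(y))\in X(\mathcal A)$, and it is nonempty.

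Conversely, let $\tau$ be sound, and cut $y\in Y$ by Lemma 2. All labels are vertices of $G$. A factor $w$ between consecutive cuts determines an edge $e$ of type $h(w)$: the period edge if (a) holds, and a bridge otherwise. On $w$, output the lexicographically least $v$ with $[(w,v)]=\tau(e)$. This defines a block map $g$ of polynomial radius.

Any finite sequence of consecutive pieces of $y$ gives a path in $G$ whose product of types is live. By soundness, the corresponding factor of $(y,g(y))$ has a nonempty profile. Hence $(y,g(y))\in X(\mathcal A)$. ∎

We can construct $G$ and guess a table in doubly exponential time. To check soundness, we compute by graph search all triples that consist of the last vertex of a path, its product of types, and its product of profiles. There are at most $|S|^2\,2^{|Q|^2}$ such triples. This completes the proof of Theorem 1.

## 4 Lower Bounds

We now show that all four bounds of Theorem 1 are tight, up to the polynomials in the exponents.

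**Theorem 5.** *The section problem is 2NEXPTIME-hard, and its finite type variant is NEXPTIME-hard. There are infinite families of instances that have sections, but only of radius at least $2^{2^{n^{\Omega(1)}}}$ and $2^{n^{\Omega(1)}}$, respectively, where $n$ is the size of the instance. All of this holds for maps of radius $0$ onto a full shift.*

### 4.1 Periodic points as names

A *coloring instance* consists of the set $\{0,1\}^N$ of *names*, a set $C$ of *colors*, and at most four *constraints* $(\Phi,\Gamma)$. Here $\Phi(v,v')$ is a 4-CNF formula with $O(N)$ clauses in the bits of two names, and $\Gamma\subseteq C^2$. A tuple $(v,c,v',c')$ is *forbidden* if, for some constraint, $\Phi(v,v')$ holds and $(c,c')\in\Gamma$. A *solution* is a map $\chi$ from names to colors such that no tuple $(v,\chi(v),v',\chi(v'))$ is forbidden.

Tiling a square of side $2^{N/2}$ is such an instance. Names are pairs of coordinates, colors are tiles, and the constraints forbid:

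1. $v=v'$ and $c\neq c'$;
2. $v'$ is the right neighbor of $v$ and $(c,c')\notin H$;
3. $v'$ is the upper neighbor of $v$ and $(c,c')\notin V$;
4. $v$ is the origin and $c\ne c_0$.

The neighbor relations have the required form. Indeed, $a'=a+1$ holds exactly when the lowest bit changes, every other bit changes if and only if the bit below it changes from $1$ to $0$, and the highest bit does not change from $1$ to $0$.

We turn a coloring instance into an automaton over $\{0,1\}$. Encode a bit string $v=v_1\cdots v_N$ by
$$\langle v\rangle=110\,v_10\,v_20\cdots v_N0 .$$
Position $i$ of a binary sequence $y$ is a *mark* if $y_{i-1}y_i=11$. A *decoration* of $y$ replaces the letter at every mark by a color, where colors are treated as symbols distinct from the bits. Put $M=2N+2$, and let $\nu(x)=x_2x_4\cdots x_{2N}$ for $x\in\{0,1\}^M$. A decoration is *legal* if it has no factor $c\,x\,c'x'$ with $x,x'\in\{0,1\}^M$ and $(\nu(x),c,\nu(x'),c')$ forbidden.

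In a concatenation of code words, each code word has exactly one mark. Legality then says that consecutive names and their colors never form a forbidden tuple.

**Lemma 6.** *There is an automaton $\mathcal A_0$, constructible in time polynomial in $N$ and $|C|$, with the following properties. Every run on $y$ displays a legal decoration of $y$ in its states. Conversely, a block map of radius $O(N)$ turns every legal decoration of $y$ into a run on $y$.*

*Proof.* A *pattern* is a finite sequence of sets of symbols. Write $\mathbb B=\{0,1\}$. For a color $c$, the set $P_c$ contains two groups of patterns.

- The patterns $\mathbb B^{M+1}$, and $\mathbb B^jC$ and $\mathbb B^MC\,\mathbb B^jC$ for $0\le j<M$. These certify that the next symbols do not have the form $x\,c'x'$.
- The patterns obtained from $\mathbb B^M\{c'\}\,\mathbb B^M$, for $c'\in C$, as follows. From each constraint $(\Phi,\Gamma)$ with $(c,c')\in\Gamma$, choose one clause of $\Phi$. Then fix the corresponding bits so that all chosen clauses are false. Inconsistent choices are omitted.

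There are polynomially many patterns, each of length at most $2M+1$. A decoration is legal if and only if every occurrence of a color $c$ is immediately followed by a match of a pattern in $P_c$.

A state of $\mathcal A_0$ stores the last symbol of the decoration and at most two pending patterns, each with a pointer. The stored symbol and the current input letter tell whether the current position is a mark. If it is, the automaton guesses a color. It checks the current symbol against the pending patterns, advances the pointers, and discards completed patterns. After guessing a color $c$, it also guesses a new pattern from $P_c$. Thus every run displays a legal decoration.

For the converse, choose the first matching pattern at each mark. Every pattern has at most one color position before its last position, so at most two patterns are pending at any time. The resulting state depends only on symbols within distance $O(N)$. ∎

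To obtain a total automaton, we add a component that a local run cannot use. Let $\mathcal B$ be the deterministic automaton on $\{0,1\}^2$ with transitions
$$(p,b)\xrightarrow{0}(0,b),\qquad (p,b)\xrightarrow{1}(1,p).$$
It remembers the last letter and the letter before the last $1$. Every nonempty word labels a cycle in $\mathcal B$. Hence the disjoint union $\mathcal A=\mathcal A_0\sqcup\mathcal B$ is total.

**Lemma 7.** *Every selector of $\mathcal A$ on the idempotents takes its values in $\mathcal A_0$. If the coloring instance includes constraint 1, then the following are equivalent:*

*(i) the instance has a solution;*

*(ii) $\mathcal A$ has a local run;*

*(iii) $\mathcal A$ has a selector on the idempotents.*

*Proof.* Let $\kappa$ be a selector on the idempotents, and put $e=[0]^\omega$. In $\mathcal B$, the profile $e[010]e$ sends every state to $(0,0)$, whereas $e[0110]e$ sends every state to $(0,1)$. By (S2), both contain $(\kappa(e),\kappa(e))$. So $\kappa(e)$ is a state of $\mathcal A_0$. For any other idempotent $e'$, condition (S2) with $m=ee'$ shows that $\kappa(e')$ is reachable from $\kappa(e)$. This proves the first claim.

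(i)⇒(ii). Let $\chi$ be a solution. If a mark is followed by $M$ unmarked letters $x$, give it the color $\chi(\nu(x))$. Give all other marks a fixed color. This decoration is legal and is computed by a block map, so Lemma 6 yields a local run.

(ii)⇒(iii) follows from Lemma 3.

(iii)⇒(i). Choose $k$ such that $e_v=[\langle v\rangle^k]$ is idempotent for every name $v$. By (S1), there is a cycle $\pi_v$ at $\kappa(e_v)$ labeled $\langle v\rangle^k$. Its repetition is a run of $\mathcal A_0$. By constraint 1, all marks in this run have the same color, which we call $\chi(v)$.

For names $v,v'$, condition (S2) gives a path $\pi$ from $\kappa(e_v)$ to $\kappa(e_{v'})$ labeled $\langle v\rangle^k\langle v'\rangle^k$. The run ${}^\infty\pi_v\,\pi\,\pi_{v'}^\infty$ displays a legal decoration. By constraint 1, every copy of $\langle v\rangle$ in it has color $\chi(v)$, and every copy of $\langle v'\rangle$ has color $\chi(v')$. Legality at the junction shows that $(v,\chi(v),v',\chi(v'))$ is not forbidden. ∎

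Taking the tiling instance with $N=2n$ proves NEXPTIME-hardness of the finite type variant. The next lemma gives the corresponding bound on the radius.

**Lemma 8.** *For every $N\ge2$ there is a coloring instance with two colors for which $\mathcal A$ has a local run, but none of radius less than $2^{N-1}$.*

*Proof.* A name is a pair $(b,a)$ of a bit $b$ and a number $0\le a<2^{N-1}$. The colors are $c_0$ and $c_1$. Two constraints require the name $(b,0)$ to have color $c_b$ when it is the first name of a tuple. A third requires $(b,a)$ and $(b',a+1)$ to have the same color.

To color a mark that is followed by a name, walk left through adjacent names for as long as the number decreases by one. Use the color $c_b$, where $b$ is the bit of the last name reached. Color all other marks $c_0$. The walk has fewer than $2^{N-1}$ steps, and the decoration is legal. So a local run exists.

Now take any local run. Derive a selector from it as in Lemma 3, choosing a power of $0$ to represent $[0]^\omega$. By Lemma 7, the run on the all-zero sequence lies in $\mathcal A_0$. By locality, so do the runs on
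$${}^\infty0\;\langle b,0\rangle\langle0,1\rangle\cdots\langle0,2^{N-1}-1\rangle\;0^\infty\qquad(b=0,1).$$
These two sequences differ in one letter. Their last marks receive different colors and lie more than $2^{N-1}$ positions away from that letter. ∎

### 4.2 Distant challenges

For sofic domains we use the same automata with exponentially long names. A state of $\mathcal A$ is described by $O(\log N+\log|C|)$ bits, since a pattern is specified by constantly many colors, lengths and clause numbers. For the tiling instances and those of Lemma 8, each clause can be computed from its number in time polynomial in $\log N$. Hence the transition relation of $\mathcal A$ is computed by a Boolean circuit of fan-in two that can be constructed in time polynomial in $\log N$ and $|C|$.

**Lemma 9.** *Given a circuit for the transitions of a total automaton $\mathcal A$ over $\{0,1\}$, one can construct in polynomial time a total automaton $\mathcal X$ that has a uniformizer if and only if $\mathcal A$ has a local run. A uniformizer of radius $\rho$ yields a local run of radius at most $\rho$.*

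*Proof.* Let the circuit have $\ell$ wires, including the inputs that encode a transition $(p,a,q)$. The input of $\mathcal X$ has a *data track* over $\{0,1,\square\}$, and its output alphabet is $\{0,1\}$. A *block* is an occurrence of $a\,\square^{\ell-1}$ on the data track, with $a\in\{0,1\}$. Blocks do not overlap. We read the output on a block as an assignment to the wires.

Consider the following tests, numbered $1,\dots,J$:

- for each gate, that every block evaluates this gate correctly;
- that in every block the output wire is $1$;
- that in every block the wire for $a$ carries the first letter of the block;
- for each bit of a state, that this bit of $q$ in a block equals the same bit of $p$ in an immediately following block.

A failure of a fixed test involves at most three bits in at most two adjacent blocks. It can therefore be detected by a deterministic automaton with $O(\ell^2)$ states. For the last two letters other than $\square$, this detector remembers their distances, capped at $2\ell$, and the relevant bits.

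The input also has a *challenge track* over $\{0,\dots,J\}$. The automaton $\mathcal X$ stores the number of one *active* test and runs its detector. It has no transition when the detector reports a failure. A challenge $j\neq0$ activates test $j$ and restarts the detector, while $0$ leaves the active test unchanged. So $\mathcal X$ has polynomial size, and $X(\mathcal X)$ contains every pair that passes all tests.

On any input, take each maximal sequence of adjacent blocks and extend the word it encodes by zeros to a bi-infinite sequence. Choose a run of $\mathcal A$ on this sequence, and write the circuit evaluations of its transitions on the blocks. Write $0$ elsewhere. All tests are passed, so $\mathcal X$ is total. If the runs are chosen by a local run, this procedure is a block map, and hence a uniformizer.

Conversely, let $g$ be a uniformizer of radius $\rho$. Encode $y\in\{0,1\}^{\mathbb Z}$ by adjacent blocks, with an all-zero challenge track. Suppose that the output of $g$ fails test $j$ somewhere. Place the challenge $j$ more than $\rho$ positions to the left of the blocks involved. The output on these blocks does not change, and now test $j$ is active there. So the new pair is not in $X(\mathcal X)$, a contradiction.

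Thus all tests are passed, and the output encodes a run on $y$. Its $i$-th state depends only on $y[i-\rho,i+\rho+1)$, by a rule that is independent of $i$. ∎

Applying Lemmas 7 and 9 to the tiling instance with $N=2^{n+1}$ proves 2NEXPTIME-hardness. Applying Lemmas 8 and 9 with $N=2^n$ gives instances of size polynomial in $n$ that need radius at least $2^{2^n-1}$. This completes the proof of Theorem 5.

## 5 Applications

### 5.1 Regularity of cellular automata

A *cellular automaton* is a block map $f\colon A^{\mathbb Z}\to A^{\mathbb Z}$. It is *von Neumann regular* if it has a *weak inverse*, that is, a cellular automaton $g$ with $fgf=f$.

**Theorem 10.** *Deciding von Neumann regularity is NEXPTIME-complete, already for $A=\{0,1\}$. A regular cellular automaton of radius $r\ge1$ has a weak inverse of radius $2^{O(|A|^{4r})}$. Over $\{0,1\}$, radius $2^{2^{\Omega(r)}}$ is sometimes necessary.*

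*Proof.* The weak inverses of $f$ are the sections of $f\colon A^{\mathbb Z}\to f(A^{\mathbb Z})$ [12]. The de Bruijn automaton has $|A|^{2r}$ states, so Lemma 3 gives both upper bounds.

For the lower bounds, let $\mathcal A$ be a total automaton over $\{0,1\}$. Number its transitions by strings of $K=O(\log|\Delta|)$ bits, and put $\hat a=\langle a^K\rangle$ for $a\in\{0,1\}$. Occurrences of code words never overlap, because a code word contains $11$ only as a prefix and ends in $0$.

Define $f$ as follows. An occurrence of $\langle\delta\rangle$, with $\delta=(p,a,q)\in\Delta$, is replaced by $\hat a$, unless it is immediately followed by the code of a transition that does not start in $q$. All other cells become $0$. The radius of $f$ is $O(K)$, so its table has polynomial size. Every point in its image is a concatenation of words $\hat0$, $\hat1$ and $0$.

Suppose $\mathcal A$ has a local run. Given a point in the image, decode each maximal sequence of adjacent code words and extend it by zeros. Apply the local run, write the codes of its transitions in place of the code words, and write $0$ elsewhere. This is a block map, and $f$ restores the given point. So $f$ is regular.

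Conversely, let $g$ be a weak inverse. Since $\mathcal A$ is total, the letterwise encoding $\hat y$ of any $y\in\{0,1\}^{\mathbb Z}$ is in the image of $f$. Therefore $f(g(\hat y))=\hat y$. In an output of $f$, the factor $11$ occurs only at the start of a replaced code word. Hence $g(\hat y)$ is a concatenation of codes of transitions, aligned with $\hat y$, and these transitions form a run on $y$. This gives a local run whose radius is at most that of $g$.

Hardness now follows from Lemma 7. For the automata of Lemma 8 we have $r=O(\log N)$, while every weak inverse has radius at least $2^{N-1}$. ∎

### 5.2 Distributed algorithms on paths and cycles

We consider the deterministic LOCAL model on consistently oriented cycles and paths with $n$ nodes. Nodes know $n$, have distinct identifiers in $\{1,\dots,n^c\}$ for a fixed $c\ge1$, and carry input letters. In $T$ rounds, each node computes an output from its neighborhood of radius $T$. A *locally checkable problem* is given by a list of the allowed input-output neighborhoods of some radius. An algorithm must succeed on all inputs for all sufficiently large $n$.

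**Theorem 11.** *On oriented cycles, and on oriented paths, it is NEXPTIME-complete to decide whether a locally checkable problem is solvable in $O(1)$ rounds. The same holds for $O(\log^*n)$ rounds. Hardness holds for binary inputs, under the promise that the round complexity is $O(1)$ or $\Theta(n)$.*

By the de Bruijn construction, solving such a problem is equivalent, up to a constant number of rounds, to computing a run of an automaton of polynomial size. On paths, the automaton also has sets $I$ and $F$ of states that are allowed at the two ends. Conversely, computing a run is a locally checkable problem. An algorithm can exist only if the automaton is total.

**Lemma 12.** *Let $\mathcal A$ be total, with profile semigroup $S$. On cycles:*

1. *A run can be computed in $O(1)$ rounds if and only if there is a selector on $S$.*
2. *If there is a selector on the idempotents, then a run can be computed in $O(\log^*n)$ rounds. Otherwise $\Omega(n)$ rounds are necessary.*

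*Proof.* (1) A selector on $S$ gives a local run by Lemma 3, and this is a constant-round algorithm. For the converse we use the Ramsey argument of [10]. Given a $T$-round algorithm, color each set of $2T+1$ identifiers by the function $A^{2T+1}\to Q$ that the algorithm computes when they appear in increasing order. For large $n$ there is a homogeneous set of size $2T+2$. Every word of length $2T+2$ can occur on a cycle with these identifiers, so the common function defines a local run. Now apply Lemma 3.

(2) Given a selector $\kappa$ on the idempotents, follow the proof of Lemma 2, but declare all nodes free and color them by their identifiers. This takes $O(\log^*n)$ rounds, and all consecutive cuts satisfy (b). Assign $\kappa(s^\omega)$ to each cut with label $s$, and fill the gaps by (S2).

Conversely, suppose that an algorithm takes $T\ge1$ rounds for some $n$, where $T/n$ is below a sufficiently small constant depending on $\mathcal A$. For each idempotent $e$, take $|Q|+1$ segments with input $u_e^{2T+|Q|+1}$. Give all these segments pairwise disjoint sets of identifiers.

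In each segment, the outputs at the starts of the middle $|Q|+1$ copies of $u_e$ depend only on the segment. Two of these outputs are the same state $q$, so $(q,q)\in e$. Two of the segments yield the same such state, which we call $\kappa(e)$.

Now let $m=eme'$ for idempotents $e,e'$. Place consecutively on an $n$-cycle a segment yielding $\kappa(e)$, the word $u_m$, and a different segment yielding $\kappa(e')$. The output contains a path from $\kappa(e)$ to $\kappa(e')$ whose label has profile $m$. This proves (S2). ∎

*Proof of Theorem 11.* For cycles, membership in NEXPTIME follows from Lemma 12.

For paths, we add two conditions on the selector, for all $s$ in its domain and all $m\in S$:

- if $m=ms^\omega$, then $m$ meets $I\times\{\kappa(s)\}$;
- if $m=s^\omega m$, then $m$ meets $\{\kappa(s)\}\times F$.

To see that these are necessary, place $u_m$ between an end of the path and a segment that yields $\kappa(s)$. In case (1), this segment is a high power of $u_s$ with increasing identifiers from a sufficiently large homogeneous set. For sufficiency, pad the input arbitrarily and keep only the cuts at distance at least $D$ from both ends, with $D$ as in Lemma 2. Their guards lie inside the path, so the two conditions fill the gaps at the ends.

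For hardness, use the automaton $\mathcal A$ of Lemma 7 for a tiling instance, with $I=F=Q$. If a tiling exists, there is a local run, and $O(1)$ rounds suffice. Otherwise there is no selector on the idempotents, and $\Omega(n)$ rounds are necessary. The component $\mathcal B$ always provides a solution in $O(n)$ rounds. ∎

## 6 Conclusion

We have shown that the section problem is 2NEXPTIME-complete for sofic shifts and NEXPTIME-complete for domains of finite type, with corresponding bounds on the radius. This also determines the complexity of von Neumann regularity and of classifying locally checkable problems on oriented paths and cycles. In particular, by the time hierarchy theorem, none of these problems has a polynomial-time algorithm.

Our lower bound for domains of finite type uses a domain with several irreducible components, and we leave open whether hardness persists for mixing domains. We have also not tried to optimize the polynomials in the exponents of the radius bounds.
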